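# A short proof of the Gregorovič–Zalabová theorem on generalized symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregorovič and Zalabová described all automorphisms of a homogeneous parabolic geometry that fix a point and have a given natural action on the distinguished distribution there. They deduced that if one such automorphism exists, then so does a generalized symmetry with the same action. We give a short proof by linear algebra. We put the Plücker vector of the symmetry algebra into an orthogonal normal form, and the description follows from the uniqueness of that form.

## 1. Introduction

### Notation

Let $\mathfrak g=\mathfrak g_{-\nu}\oplus\dots\oplus\mathfrak g_\nu$ be a real semisimple Lie algebra, graded by a set of simple restricted roots. Complex algebras are regarded as real. Put
$$\mathfrak g^j=\bigoplus_{i\ge j}\mathfrak g_i,\qquad \mathfrak p=\mathfrak g^0,\qquad \mathfrak p_+=\mathfrak g^1,\qquad \mathfrak g_-=\bigoplus_{i<0}\mathfrak g_i,$$
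and write $X_i$ for the $\mathfrak g_i$-component of $X$. Let $P=G_0\ltimes P_+\subset G$ be a corresponding parabolic subgroup, where $P_+=\exp\mathfrak p_+$. The adjoint action of $P$, and the induced actions of $P$ and $\mathfrak g$ on tensors, are written by juxtaposition.

Let $(\pi:\mathcal G\to M,\omega)$ be a Cartan geometry of type $(G,P)$ on a connected manifold, with curvature function $\kappa$. Let $K$ be a Lie subgroup of $\operatorname{Aut}(\mathcal G,\omega)$ acting transitively on $M$. For a frame $u\in\mathcal G$, define $\alpha_u:\mathfrak k\to\mathfrak g$ by $\alpha_u(X)=\omega\big(\tfrac{d}{dt}\big|_0\exp(tX)u\big)$, and put
$$V_u=\alpha_u(\mathfrak k),\qquad H_u=\{p\in P: up\in Ku\},$$
$$N_u=\{p\in P: pV_u=V_u,\ p\kappa(u)=\kappa(u)\}.$$
Thus $H_u$ is the stabilizer of $\pi(u)$ in $K$, written in the frame $u$.

For $s$ in the centre $Z(G_0)$, a *(local) $s$-symmetry* at $\pi(u)$ is a (local) automorphism $\phi$ with $\phi(u)=up$, where $p$ is conjugate to $s$ in $P$. It *preserves* $V_u$ if $pV_u=V_u$.

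### Statement

**Theorem.** *Every fibre of $\mathcal G$ contains a frame $u$ such that the following hold for all $s\in Z(G_0)$, with $\mathfrak h_+=V_u\cap\mathfrak p_+$.*

**(a)** *Each of the sets $N_u\cap sP_+$ and $H_u\cap sP_+$ is either empty or equal to $s\exp(\mathfrak h_+)$. In particular, $H_u\cap sP_+\neq\emptyset$ if and only if $s\in H_u$, and in that case the two sets coincide.*

**(b)** *The following are equivalent:*

- *(i) $N_u\cap sP_+\ne\emptyset$;*
- *(ii) there is a local $s$-symmetry at $\pi(u)$ preserving $V_u$.*

**(c)** *If the geometry is regular and normal, these are also equivalent to:*

- *(iii) $V_u$ splits into eigenspaces of $\operatorname{Ad}_s$ (after complexification), and the components of the harmonic curvature $\kappa_H(u)$ on which $s$ has eigenvalue different from $1$ vanish.*

This contains Theorems 3.7 and 4.1 of [GZ1], the main structure theorems of that paper. To see this, we translate the notation.

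In [GZ1], a *natural action* is a central element $J$ of the image of $P$ in $GL(\mathfrak g^{-1}/\mathfrak p)$, and $\Sigma_J\subset P$ is its preimage. The model $G/P$ is assumed effective there, so $P$ acts faithfully on $\mathfrak g$ and $\mathfrak g_0$ acts faithfully on $\mathfrak g_{-1}$ [ČS, §3.1.2]. An element of $G_0$ that is trivial on $\mathfrak g_{-1}$ is then trivial on $\mathfrak g_0$, on $\mathfrak g_-$ (which $\mathfrak g_{-1}$ generates), and on $\mathfrak p_+\cong\mathfrak g_-^*$. So it is the identity. Since $P_+$ acts trivially on $\mathfrak g^{-1}/\mathfrak p$, we get $\Sigma_J=s_JP_+$ for a unique $s_J\in Z(G_0)$.

The extension that gives the geometry at $u$ has linear part $\alpha_u$, so the set $\Sigma_J^{\mathfrak k}$ of [GZ1] is $N_u\cap s_JP_+$. For $K=\operatorname{Aut}(\mathcal G,\omega)$, our $V_u$, $H_u$ and $\mathfrak h_+$ are their $\mathfrak{inf}(u)$, $A_u$ and $(\mathfrak a_u)_+$. The eigenvalues in (iii) are their $e^{\lambda_J(\mu)}$. Hence (a) gives Theorem 3.7 and the first equivalence of Theorem 4.1, while (b) and (c) give the rest of Theorem 4.1.

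### Previous work

To my knowledge, the only proof in the literature is the original one. It has the following steps, numbered as in the arXiv version of [GZ1].

1. Elements of $N_u$ are realized as automorphisms of the universal cover, using semidirect products (Lemma 2.2).
2. Conjugacy classes in $sP_+$ are normalized by a Baker–Campbell–Hausdorff induction (Lemma 3.3).
3. Invariance of $\kappa$ is deduced from invariance of $\kappa_H$ through the Bernstein–Gelfand–Gelfand (BGG) splitting operator (Lemma 3.4).
4. The Jordan decomposition then gives $s\in N_u$ (Lemma 3.5).
5. The group $N_u\cap P_+$ is computed using graded Jacobson–Morozov triples, another induction, and the universal cover (Lemma 3.6).

The frame produced in this way depends on $s$. The sequel [GZ2] quotes the theorem. For simple $\mathfrak g$, its Theorem 3.1 also constructs a frame independent of $s$, adapted to an algebraic Levi decomposition of an enlarged isotropy group. That construction relies on Lemmas 2.2 and 3.6 of [GZ1].

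### What is new

The contribution of this note is the proof. For part (a), all five steps are replaced by one normal form argument (Proposition 3), which rests on a one-line identity (Lemma 2). Curvature plays no role in that argument. Parts (b) and (c) then need only short direct arguments.

The proof uses no Jordan decomposition, Jacobson–Morozov theorem, covering space, BGG operator or structure theory of algebraic groups. It also gives slightly more than [GZ1] states: one explicitly constructed frame works for all $s$, and (a) and (b) need neither regularity nor normality.

Several ingredients are familiar from other settings:

- Comparing $V_u$ with its associated graded space is central to [KT] and [T].
- Normalizing degree by degree into orthogonal complements is a classical device of normal form theory.
- The identity in Lemma 2 is the usual moment map computation for the adjoint representation.
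- The proof of (c) applies the standard Bianchi identity argument [ČS, Theorem 3.1.12] to a difference of two curvatures.

## 2. Textbook facts

**The inner product** [Kn, §§VI.2, VI.4]. The Cartan involution $\theta$ sends each restricted root space to its opposite, so $\theta\mathfrak g_i=\mathfrak g_{-i}$. Put $X^*=-\theta X$ and $\langle X,Y\rangle=B(X,Y^*)$, where $B$ is the Killing form. This is a positive definite inner product, and the $\mathfrak g_i$ are mutually orthogonal. By invariance of $B$, the adjoint of $\operatorname{ad}X$ is $\operatorname{ad}X^*$, and the adjoint of an automorphism $\sigma$ of $\mathfrak g$ is $\theta\sigma^{-1}\theta$. We give $\Lambda^d\mathfrak g$ the induced inner product and grading.

**The group $P_+$.** The map $\exp:\mathfrak p_+\to P_+$ is bijective and takes subalgebras to subgroups. For $Y,Z\in\mathfrak g^j$ with $j\geq1$,
$$\exp Z\,\exp Y\in\exp(Z+Y+\mathfrak g^{j+1}).\tag{1}$$

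**Homogeneous geometries** [ČS, §§1.5.15–1.5.16]. The map $\alpha_u$ is injective, because automorphisms act freely on $\mathcal G$. Transitivity gives $V_u+\mathfrak p=\mathfrak g$. Both $V_u$ and $\kappa(u)$ are constant along $K$-orbits, and
$$V_{up}=p^{-1}V_u,\qquad \kappa(up)=p^{-1}\kappa(u).$$
If $\alpha_u(X)=A\in\mathfrak p$, then $\exp(tX)u=u\exp(tA)$. Hence the subgroups $H_u$ and $N_u$ of $P$ satisfy
$$\exp(V_u\cap\mathfrak p)\subset H_u\subset N_u.\tag{2}$$
A change of frame conjugates $H_u$ and $N_u$ in $P$. For $s\in Z(G_0)$ the coset $sP_+$ is stable under conjugation, so whether these groups meet it does not depend on the frame.

The orbit map $k\mapsto ku$ pulls $\omega$ back to $\alpha_u\circ\omega_K$, where $\omega_K$ is the Maurer–Cartan form. By the Maurer–Cartan equation, $\alpha_u$ is a Lie algebra isomorphism from $\mathfrak k$ onto $V_u$ equipped with the bracket
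$$b_u(X,Y)=[X,Y]-\kappa(u)(X,Y).\tag{3}$$

**Harmonic curvature** (used only for (c); [Ko], [ČS, §§3.1.11–3.1.12, 3.3.1]). Identify $\Lambda^\bullet(\mathfrak g/\mathfrak p)^*\otimes\mathfrak g$ with $\Lambda^\bullet\mathfrak g_-^*\otimes\mathfrak g$. The Lie algebra differential $\partial$ and the Kostant codifferential $\partial^*$ are $G_0$-equivariant and preserve homogeneity. They are adjoint for a positive definite inner product, so
$$\ker\partial\cap\operatorname{im}\partial^*=0.\tag{4}$$
*Regular* means that $\kappa(\mathfrak g^i,\mathfrak g^j)\subset\mathfrak g^{i+j+1}$. *Normal* means that $\partial^*\kappa=0$, and then $\kappa_H$ is the class of $\kappa$ modulo $\operatorname{im}\partial^*$.

## 3. The normal form

**Lemma 1.** *For $s\in Z(G_0)$, the operator $\operatorname{Ad}_s$ is diagonalizable over $\mathbb C$ and commutes with its adjoint.*

*Proof.* Both $\operatorname{Ad}_s$ and its adjoint $\theta\operatorname{Ad}_s^{-1}\theta$ are automorphisms fixing $\mathfrak g_0$ pointwise. Since $\mathfrak g_0$ contains a Cartan subalgebra of $\mathfrak g$, both preserve each of the corresponding one-dimensional root spaces of $\mathfrak g_{\mathbb C}$. So they are diagonal in a common basis. ∎

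**Lemma 2.** *Let $\mathfrak a\subset\mathfrak g$ be a subspace containing $\mathfrak g_-$. If $Z\in\mathfrak p_+$ satisfies $Z\perp\mathfrak a$ and $[Z,\mathfrak a]\subset\mathfrak a$, then $Z=0$.*

*Proof.* Since $Z^*\in\mathfrak g_-\subset\mathfrak a$, we have $[Z,[Z,Z^*]]\in\mathfrak a$. Therefore
$$0=\langle[Z,[Z,Z^*]],Z\rangle=\langle[Z,Z^*],[Z^*,Z]\rangle=-\|[Z,Z^*]\|^2.$$
So $\operatorname{ad}Z$ is a normal operator. It is also nilpotent, hence zero, and so $Z=0$. ∎

**Proposition 3.** *Let $V\subset\mathfrak g$ be a subspace with $V+\mathfrak p=\mathfrak g$ and $[V\cap\mathfrak p_+,V]\subset V$. After replacing $V$ by $pV$ for a suitable $p\in P_+$, the following holds for all $s\in Z(G_0)$ and $Z\in\mathfrak p_+$:*
$$s\exp(Z)\,V=V\quad\Longrightarrow\quad Z\in V.$$

*Proof.* Let $\mathfrak a=\bigoplus_i\{X_i:X\in V\cap\mathfrak g^i\}$ be the space spanned by the leading terms of $V$. It contains $\mathfrak g_-$ because $V+\mathfrak p=\mathfrak g$. Lift a homogeneous basis of $\mathfrak a$ to a basis of $V$ and take its wedge product:
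$$v=v_0+v_1+v_2+\dots\in\Lambda^d\mathfrak g,\qquad d=\dim V.$$
Here $v$ spans $\Lambda^dV$, the vector $v_0$ spans $\Lambda^d\mathfrak a$, and $v_j$ is homogeneous of degree $\deg v_0+j$.

For any vector $w=v_0+w_1+w_2+\cdots$ of this shape and any $Y\in\mathfrak g^j$ with $j\ge1$,
$$\exp(Y)\,w=w+Y_jv_0+(\text{terms of degree}>\deg v_0+j).\tag{5}$$
Call $w$ *reduced* if $w_j\perp\mathfrak g_jv_0$ for all $j\ge1$.

*Step 1: we may assume that $v$ is reduced.* For $j=1,\dots,\nu$ in turn, choose $Y\in\mathfrak g_j$ so that $-Yv_0$ is the orthogonal projection of the current $v_j$ onto $\mathfrak g_jv_0$, and apply $\exp Y$ to $V$ and $v$. By (5), this makes $v_j\perp\mathfrak g_jv_0$ and leaves the earlier terms unchanged. It preserves $\mathfrak a$ and the hypotheses on $V$. The product of these exponentials is the required $p$.

*Step 2: if $s\exp(Z)V=V$, then $\exp(Z)v$ is reduced.* We have $s\exp(Z)v=cv$ for some $c\neq0$, and the lowest terms give $sv_0=cv_0$. So the operator $T=cs^{-1}$ on $\Lambda^d\mathfrak g$ preserves degrees and fixes $v_0$. It preserves each $\mathfrak g_jv_0$, since $T(Yv_0)=(s^{-1}Y)v_0$. By Lemma 1, $T$ is a normal operator, so it also preserves the orthogonal complement of $\mathfrak g_jv_0$. Hence $\exp(Z)v=Tv$ is reduced.

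*Step 3: if $\exp(Z)v$ is reduced, then $Z\in V$.* By hypothesis $V\cap\mathfrak p_+$ is a subalgebra, and the group $U=\exp(V\cap\mathfrak p_+)$ preserves $V$. It acts unipotently, so it fixes $v$.

Suppose that $Z\notin V$. Then the coset $\exp(Z)U$ does not contain the identity. Choose $\exp W$ in this coset with $W\in\mathfrak g^j$ and $j\ge1$ as large as possible. The orthogonal projection of $W_j$ onto $\mathfrak a$ equals $Y_j$ for some $Y\in V\cap\mathfrak g^j$. After multiplying $\exp W$ on the right by $\exp(-Y)\in U$, we may assume by (1) that $W_j\perp\mathfrak a$. By maximality of $j$, we still have $W_j\neq0$.

Both $v$ and $\exp(W)v=\exp(Z)v$ are reduced. By (5), their $j$-th terms differ by $W_jv_0$. So $W_jv_0$ is orthogonal to $\mathfrak g_jv_0$, which contains it, and therefore $W_jv_0=0$. For $X\in\mathfrak a$, applying $W_j$ to the equation $X\wedge v_0=0$ now gives $[W_j,X]\wedge v_0=0$. Thus $[W_j,\mathfrak a]\subset\mathfrak a$. Lemma 2 gives $W_j=0$, a contradiction. ∎

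## 4. Proof of the Theorem

### Part (a)

Start with any frame $u$ in the given fibre. We have $V_u+\mathfrak p=\mathfrak g$, and differentiating (2) gives $[V_u\cap\mathfrak p_+,V_u]\subset V_u$. Take $p$ from Proposition 3 and replace $u$ by $up^{-1}$, which replaces $V_u$ by $pV_u$. We use this frame from now on.

Let $Q$ be either $H_u$ or $N_u$. By (2), $Q$ is a group that preserves $V_u$ and contains $\exp\mathfrak h_+$. Suppose that $s\exp Z\in Q$ with $Z\in\mathfrak p_+$. Proposition 3 gives $Z\in\mathfrak h_+$. Then $\exp Z\in Q$, so $s\in Q$, and so $s\exp(\mathfrak h_+)\subset Q$. Hence $Q\cap sP_+$ is empty or equal to $s\exp(\mathfrak h_+)$. The last sentence of (a) follows because $H_u\subset N_u$. ∎

In particular, condition (i) is equivalent to $s\in N_u$.

### Part (b)

Assume (ii), with $\phi(u)=up$. Then $\kappa(up)=\kappa(u)$ and $pV_u=V_u$, so $p\in N_u$. As $p$ is conjugate to $s$, it lies in $sP_+$. This gives (i).

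Conversely, let $s\in N_u$ and put $u'=us$. Then $V_{u'}=V_u$ and $b_{u'}=b_u$, so by (3) the map $\alpha_{u'}^{-1}\alpha_u$ is an automorphism of $\mathfrak k$. Integrate it to a local automorphism $F$ of $K$ near $e$. The maps $f(k)=ku$ and $f'(k)=F(k)u'$ both pull $\omega$ back to $\alpha_u\circ\omega_K$.

Choose a small submanifold $S\subset K$ through $e$ such that $\alpha_u(T_eS)$ is a complement to $\mathfrak p$. Then $(k,p)\mapsto f(k)p$ and $(k,p)\mapsto f'(k)p$, defined on $S\times P$, are two trivializations of $\mathcal G$ near $\pi(u)$. Both pull $\omega$ back to
$$\operatorname{Ad}_p^{-1}\circ\,\alpha_u\circ\omega_K+\omega_P.$$
So $\phi(f(k)p)=f'(k)p$ defines a local automorphism with $\phi(u)=us$. This gives (ii). ∎

### Part (c)

Write $V$, $\kappa$, $\kappa_H$ and $b$ for the values at $u$. Since $s$ is diagonalizable by Lemma 1, condition (iii) says exactly that $sV=V$ and $s\kappa_H=\kappa_H$. This holds if $s\in N_u$. Conversely, assume it holds. We must show that $\delta=\kappa-s\kappa$ vanishes, and we know that $\delta\in\operatorname{im}\partial^*$.

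By (3), $b$ is a Lie bracket on $V$. Since $sV=V$, so is $b'=sb=b+\delta$. Subtracting the two Jacobi identities gives
$$\sum_{\rm cyclic}\Big(b'\big(\delta(X,Y),W\big)+\delta\big(b(X,Y),W\big)\Big)=0\qquad(X,Y,W\in V).\tag{6}$$

Suppose that $\delta\ne0$, and let $\delta_\ell$ be its nonzero component of lowest homogeneity $\ell$. Given homogeneous $x,y,w\in\mathfrak g_-$, choose $X,Y,W\in V$ congruent to them modulo $\mathfrak p$. By regularity, $b$ and $b'$ differ from $[\ ,\ ]$ by terms of positive homogeneity. So the component of (6) in degree $\deg x+\deg y+\deg w+\ell$ is
$$\sum_{\rm cyclic}\Big([\delta_\ell(x,y),w]+\delta_\ell([x,y],w)\Big)=0.$$
This says that $\partial\delta_\ell=0$. Also $\delta_\ell\in\operatorname{im}\partial^*$, because $\partial^*$ preserves homogeneity. By (4), $\delta_\ell=0$, a contradiction. Hence $s\kappa=\kappa$, and $s\in N_u$. ∎

**Remark.** The proof of (a) uses the centrality of $s$ only through Lemma 1. So (a) holds, in the same frame, for every $s\in G_0$ such that $\operatorname{Ad}_s$ is a normal operator. This includes every $s\in G_0$ for which $\operatorname{Ad}_s$ commutes with $\theta$.

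## References

[ČS] A. Čap and J. Slovák, *Parabolic Geometries I: Background and General Theory*, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

[GZ1] J. Gregorovič and L. Zalabová, On automorphisms with natural tangent actions on homogeneous parabolic geometries, *J. Lie Theory* 25 (2015), 677–715; arXiv:1312.7318.

[GZ2] J. Gregorovič and L. Zalabová, Geometric properties of homogeneous parabolic geometries with generalized symmetries, *Differential Geom. Appl.* 49 (2016), 388–422; arXiv:1411.2402.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[Ko] B. Kostant, Lie algebra cohomology and the generalized Borel–Weil theorem, *Ann. of Math.* 74 (1961), 329–387.

[KT] B. Kruglikov and D. The, The gap phenomenon in parabolic geometries, *J. Reine Angew. Math.* 723 (2017), 153–215; arXiv:1303.1307.

[T] D. The, On uniqueness of submaximally symmetric parabolic geometries, arXiv:2107.10500.
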